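\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{\indent Theorem}
\newtheorem{lem}{\indent Lemma}[section]
\newtheorem{proposition}{\indent Proposition}[section]
\newtheorem{remark}{\indent Remark}[section]
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\intO}{\int_\Omega}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pf}{\noindent{\bf Proof}~~}
\newcommand{\qed}{\quad$\Box$\medskip}

\begin{document}
\title{Chemotactic collapse without attraction in the two-dimensional
Keller-Segel system with rotational sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} We study the fully parabolic system
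\[
u_t=\Delta u-\nabla\cdot(uS\nabla v),\qquad v_t=\Delta v-v+u \qquad(\star)
\]
with no-flux boundary conditions in a smooth bounded planar domain, where $S$ is a bounded
matrix. For the repulsive choice $S=-I$ all solutions are known to be bounded. We prove that
repulsion no longer prevents blow-up when rotation is admitted. In every domain and for every
mass $m>0$ there is a smooth sensitivity $S=-a(x,t,v)I+b(x,t,v)J$, with $J$ the rotation by
$\pi/2$, $\inf a>0$ and $|S|\le C/m$, for which a solution with smooth positive data forms a
Dirac mass in finite time. Conversely, all solutions are bounded if $m\sup|S|$ is small,
whatever the size of the initial signal. Thus uniformly repulsive tensors exhibit a critical
mass of the same order as attractive ones.

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{ks}
\left\{
\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(uS\nabla v), &(x,t)\in\Om\times(0,T),\\[3pt]
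v_t=\Delta v-v+u, &(x,t)\in\Om\times(0,T),\\[3pt]
(\nabla u-uS\nabla v)\cdot\nu=\nabla v\cdot\nu=0, &(x,t)\in\pa\Om\times(0,T),\\[3pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &x\in\Om,
\end{array}\right.
\end{equation}
in a bounded domain $\Om\subset\R^2$ with smooth boundary. The sensitivity $S=S(x,t,u,v)$ is a
$2\times2$ matrix with
\begin{equation}\label{CS}
|S|\le C_S.
\end{equation}
The mass $m=\intO u$ is conserved.

Here $u$ is the density of cells and $v$ the concentration of a signal which they secrete.
Keller and Segel \cite{KS} took $S$ to be scalar. For bacteria swimming near a surface, Xue and
Othmer \cite{XO} derived sensitivities of the form
\[
S=-aI+bJ,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The coefficient $b$ moves cells along the level curves of $v$. The coefficient $a$ moves them
down the gradient if $a>0$, and up the gradient if $a<0$.

For a scalar constant, the sign decides whether blow-up can occur. If $S=I$, solutions are
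bounded when $m<4\pi$ \cite{NSY}, and some solutions of larger mass collapse into a Dirac mass
\cite{HV}. If $S=-I$, all solutions are global and bounded \cite{CLM}. Both boundedness results
rest on an energy identity. For signal-dependent repulsion with logistic damping see \cite{LLM}.

Much less is known for matrices. Cao \cite{Cao} proved boundedness under \eqref{CS} when both
$m$ and $\|\nabla v_0\|_{L^2(\Om)}$ are small, and expected small mass to suffice, in analogy
with the scalar case. Results for large data require $|S|$ to decay as $u\to\infty$ \cite{WX}
or, with an elliptic signal equation, as $v\to\infty$ \cite{AH}. Systems in which the signal is
consumed are treated in \cite{LSWX,W15}. The closest work to ours is that of Espejo and Wu
\cite{EW}, who considered the parabolic-elliptic system in $\R^2$ with $S$ the rotation by a
fixed angle $\alpha$. They found the critical mass $8\pi/\cos\alpha$ if $\cos\alpha>0$, and no
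blow-up otherwise.

These results suggest that only the attractive part of $S$ can cause blow-up. One would then
expect global existence whenever
\begin{equation}\label{rep}
S\xi\cdot\xi\le0\quad\text{for all }\xi\in\R^2,
\end{equation}
that is, whenever the chemotactic velocity never points towards higher concentrations. With an
elliptic signal equation this is true for every bounded $S$ (Remark \ref{ell}). We show that
it is false for \eqref{ks}. The results are as follows.
\begin{itemize}
\item In every domain and for every $m>0$ there is a smooth, uniformly repulsive
$S=-aI+bJ$ with $|S|\le C/m$ for which a solution of mass $m$ concentrates nearly all its mass
at one point in finite time (Theorem \ref{T2}).
\item If $C_Sm$ is small, every solution is bounded (Theorem \ref{T1}).
\end{itemize}
The second statement is elementary and confirms the expectation in \cite{Cao}. The first is the
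main result. To our knowledge it is the first example of blow-up in the plane without any
attraction. It shows that no bound on the attractive part of $S$ can replace the smallness of
$C_Sm$. The sensitivity is constructed together with the solution, and $a$ and $b$ depend on
$(x,t,v)$. We do not decide whether such blow-up is possible for autonomous sensitivities
$S(x,u,v)$, which are those considered in \cite{Cao}.

The construction has two parts. In the core of the aggregate the density carries a rapidly
rotating wave. Cells then raise the signal at their own position fast enough to stay together
while moving downhill. This needs a high density, so it cannot recover cells which have diffused
out of the core. Since the mass is finite and must pass through infinitely many scales, these
cells have to be recovered. We therefore let the core travel along a path with motion on all
scales. On each scale its trail creates temporary basins of the signal, and stray cells are kept
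in these basins until they meet the core again.

Choosing the solution first and the coefficients afterwards is customary in counterexamples for
parabolic systems; see Mooney \cite{Mo}. The rotating wave is in the spirit of convex
integration \cite{DS}, and the hierarchy of scales resembles the error correction in \cite{Ga}.
We also use the standard link between stochastic control and Bellman equations \cite{FS}. No
result from \cite{Mo,DS,Ga} is needed.

\section{Preliminaries}

Let $G(x,t)=(4\pi t)^{-1}e^{-|x|^2/4t}$ for $t>0$, and $G=0$ for $t\le0$. We often use
\begin{equation}\label{G}
|\nabla G|\le C(|x|^2+t)^{-3/2},\qquad |D^2G|+|G_t|\le C(|x|^2+t)^{-2}.
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$. The following three lemmas are classical.
For the first two see \cite{LSU,Lie}, \cite[Lemma 1.3]{W10} and \cite[Lemma 2.1]{Cao}.

\begin{lem}\label{heat}
Let $G_\Om$ be the kernel of the Neumann heat semigroup $e^{t\Delta}$.

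{\rm(i)} For $0<t\le1$ we have $|\nabla_xG_\Om(x,y,t)|\le C(|x-y|^2+t)^{-3/2}$. If $x$ stays in
a compact subset of $\Om$, then $G_\Om(x,y,t)-G(x-y,t)$ and its $x$-gradient are bounded for
these $t$.

{\rm(ii)} For $t>0$ and $1\le q\le p\le\infty$, the norm from $L^q$ to $L^p$ of $e^{t\Delta}$
is at most $C(1+t^{\frac1p-\frac1q})$. That of $\nabla e^{t\Delta}$, and for $q>1$ that of
$e^{t\Delta}\nabla\cdot$, is at most $C(1+t^{-\frac12+\frac1p-\frac1q})$. Also
$\|\nabla e^{t\Delta}w\|_4\le C\|\nabla w\|_4$.
\end{lem}

\begin{lem}\label{sup}
Let $u\ge0$ have mass $1$ and solve $u_t=\Delta u-\nabla\cdot(u\bb)$ with no-flux boundary
condition. Let $\ell\le C_0$ and $|\bb|\le C_0/\ell$ in
$(B_\ell(x)\cap\Om)\times((t-\ell^2)_+,t]$. If $t\le\ell^2$, assume also
$u(\cdot,0)\le C_0\ell^{-2}$ in $B_\ell(x)\cap\Om$. Then $u(x,t)\le C(C_0,\Om)\ell^{-2}$.
\end{lem}

We shall also use the interior H\"older, Harnack and Schauder estimates in their scale-invariant
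form. Let $\mathbf W$ denote a planar Brownian motion. The next lemma follows from Girsanov's
theorem.

\begin{lem}\label{tube}
Let $dY=\bb\,ds+\sqrt2\,d\mathbf W$, where $\bb$ is adapted and $|\bb|\le C_0$. Given a path
with Lipschitz constant $C_0$ and the same starting point, $Y$ stays within distance $\eta$ of
it for a unit time with probability at least $p(C_0,\eta)>0$.
\end{lem}

Finally, for smooth $S$ which is a scalar constant near $\pa\Om$, problem \eqref{ks} with smooth
compatible data has a unique local classical solution, which continues as long as $u$ is
bounded. The same holds if a smooth compactly supported drift is added to the first equation.
This follows from the usual fixed point argument, cf.\ \cite[Lemma 1.1]{W10}.

\section{A smallness condition on the mass alone}

\begin{thm}\label{T1}
There is $\eps_0=\eps_0(\Om)>0$ with the following property. Let $S$ satisfy \eqref{CS}, and let
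$(u,v)$ be a nonnegative classical solution of \eqref{ks} on $[0,T)$, $T\le\infty$, with
$u_0\in C^0(\bar\Om)$ and $v_0\in W^{1,4}(\Om)$. If $C_Sm\le\eps_0$, then $u$ is bounded in
$\Om\times(0,T)$.
\end{thm}

\pf Choose $C_1$ such that $\|e^{h\Delta}w\|_\infty\le\frac{C_1}{4h}\|w\|_1$ for $h\le1$. Fix
$T'<T$ and put $N=\sup_{t\le T'}\|u(t)\|_\infty$ and $h=C_1m/N$. If $h>1$, then $N<C_1m$.
Otherwise we use $\|u\|_4\le Cmh^{-3/4}$ and Lemma \ref{heat} to get, for $t\le T'$,
\begin{align*}
\|\nabla v(t)\|_4&\le C\|\nabla v_0\|_4+Cm\int_0^h\sigma^{-\frac12}h^{-\frac34}d\sigma
+Cm\int_h^\infty e^{-\sigma}(1+\sigma^{-\frac54})d\sigma\\
&\le C\|\nabla v_0\|_4+Cmh^{-\frac14}.
\end{align*}
Duhamel's formula for $u$ holds by the no-flux condition. On $[(t-h)_+,t]$ it gives
\[
\|u(t)\|_\infty\le\|u_0\|_\infty+\tfrac N4+CC_SNh^{\frac14}\sup_{s\le t}\|\nabla v(s)\|_4 .
\]
Hence $N\le\|u_0\|_\infty+\frac N4+CC_SmN+CC_Sm^{1/4}\|\nabla v_0\|_4N^{3/4}$. If
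$CC_Sm\le\frac14$, this bounds $N$ independently of $T'$.\qed

\begin{remark}\label{ell}\rm
Replace the second equation by $0=\Delta v-v+u$, and assume \eqref{CS} and \eqref{rep}. Then
$\intO uv=\|v\|_{H^1}^2$ and
\[
\frac12\frac d{dt}\intO uv\le-\intO\nabla u\cdot\nabla v=-\intO|\Delta v|^2-\intO|\nabla v|^2 .
\]
By Ladyzhenskaya's inequality, $\nabla v\in L^4(\Om\times(0,T))$ and
$\frac d{dt}\intO u^3\le C(1+\|\nabla v\|_4^4)\intO u^3$. So $\nabla v$, and then $u$, is bounded
on bounded time intervals. The blow-up below is therefore due to the term $v_t$.
\end{remark}

\section{System with repulsive rotational sensitivity}

\begin{thm}\label{T2}
Let $x_*\in\Om$ and $\eps\in(0,1)$. There is $K_*>1$ such that for every $m>0$ one can find
functions $a(x,t,v)$ and $b(x,t,v)$ in $C^\infty(\bar\Om\times[0,\infty)^2)$ with
\[
\frac1{K_*m}\le a\le\frac{K_*}m,\qquad|b|\le\frac{K_*}m,
\]
and positive $u_0,v_0\in C^\infty(\bar\Om)$ with $\intO u_0=m$, for which the solution of
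\eqref{ks} with $S=-aI+bJ$ blows up at a finite time $T_{\max}$. Outside a compact subset of
$B_\eps(x_*)\cap\Om$, the function $a$ is constant and $b=0$. Moreover, $u$ remains bounded away
from $x_*$, the norm $\|u(t)\|_\infty$ is comparable to $(T_{\max}-t)^{-2}$, and
\[
\liminf_{t\nearrow T_{\max}}\int_{B_\eta(x_*)\cap\Om}u(\cdot,t)\ge(1-\eps)m
\quad\text{for all }\eta>0.
\]
\end{thm}

Replacing $(u,v)$ by $(mu,mv)$ and $S$ by $S(x,t,v/m)/m$, we may assume $m=1$. In this section
we construct the trap which works on a single scale. In Section \ref{aux} we use it on all
scales to obtain collapse for a system which is still attractive near the core. In Section
\ref{osc} we remove that attraction.

For a smooth periodic path $\gamma$ in $\R^2$, the signal gradient produced by a unit source at
$\gamma$ is
\[
E_\gamma(y,s)=\int_0^\infty\nabla G(y-\gamma(s-\sigma),\sigma)\,d\sigma .
\]

\begin{proposition}\label{trap}
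There exist $\kappa\in(0,1)$, $R_0>1$, a smooth $1$-periodic path $\gamma$ vanishing near the
integers, and smooth vector fields $\xi_1,\dots,\xi_q$ on $\R^2\times\R$, $1$-periodic in time,
with
\begin{equation}\label{down}
|\xi_i|\le1,\quad
{\rm supp}\,\xi_i\subset\{|y|\le R_0,\ |y-\gamma(s)|\ge\kappa\},\quad
\xi_i\cdot E_\gamma\le-\kappa|\xi_i|,
\end{equation}
such that for all $\epsilon,\eta,C_0>0$ there are $M,K\ge1$ with the following property.

Let $\tilde\gamma$ be continuous with $|\tilde\gamma-\gamma|\le\kappa/2$, and let $\bb(y,s)$ be
smooth with $|\bb|\le C_0$ where $|y-\tilde\gamma(s)|\ge\eta$. If $|y_0-\gamma(s_0)|\le\kappa$,
there are adapted controls $\alpha_i\in[0,K]$ such that the solution of
\[
dY=\Big(\bb+\sum_i\alpha_i\xi_i\Big)(Y,s)\,ds+\sqrt2\,d\mathbf W,\qquad Y_{s_0}=y_0,
\]
comes within distance $\eta$ of $\tilde\gamma(s)$ before time $s_0+M$ and before leaving
$B_{R_0}$, with probability at least $1-\epsilon$.
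\end{proposition}

It is essential that $\gamma$, $\kappa$, $R_0$ and the $\xi_i$ do not depend on $\epsilon$.

We say that $(y,s)$ {\em descends} to $(y',s)$ for a function $V$ if a polygon leads from $y$ to
$y'$, avoids the singularities of $V$, and satisfies $e\cdot\nabla V(\cdot,s)<0$ on each closed
edge, $e$ being the direction of the edge. This property survives small translations of the
polygon in space and time, and small uniform changes of $\nabla V$ near it. If a compact arc of
a level curve contains no critical point, one can descend from either end to points arbitrarily
near the other. Indeed, follow $\pm J\nabla V-\epsilon\nabla V$ and approximate the trajectory by
a polygon.

We begin with a local model, in which two sources run down a uniform slope and a basin forms
between their trails. Let $f(z)=1+(z+2)_+$ for $-100\le z\le0$, and $f=0$ elsewhere. For
$A,\beta\ge100$ put
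\[
w(x,t)=A\sum_\pm\int f(z)\,G\Big(x-(z,\pm1),\,t-\frac{z+100}\beta\Big)dz,\qquad W=-x_1+w .
\]
During $0\le t\le100/\beta$ the sources are at $(z(t),\pm1)$, where
$z(t)=\min\{\beta t-100,0\}$, and each has strength $A\beta f(z(t))$. We call $\{x_2=0\}$ the
{\em axis}. Let $g_t$ be the one-dimensional heat kernel, $H(t)=2Ag_t(1)$, and $\tau_h$ the first
time at which $H=h$. For $d_0>0$ define the {\em channels}
\begin{align*}
\cC_1&=(-99,-1)\times(-d_0,d_0)\times(\tau_2,\tau_{80}),\\
\cC_2&=(-99,0)\times(-d_0,d_0)\times(\tau_{20},\tau_{80}).
\end{align*}

\begin{lem}\label{model}
One can choose $A,\beta,d_0$ so that $100/\beta<\theta:=(\tau_3-\tau_2)/2$ and the following
hold.
\begin{itemize}
\item[\rm(i)] $W>75$ on $\{x_1\le z(t),\,x_2=\pm1\}$ for $0\le t\le100/\beta$, and on
$\{x_1\le0,\,|x_2|\le d_0\}$ for $t=\tau_{80}$.
\item[\rm(ii)] For $\tau_2\le t\le\tau_{80}$ we have $x_2\pa_2W>0$ on $\{|x_2|=d_0\}$ and
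$\pa_1W>0$ on $\{x_1=-1,\,|x_2|\le d_0\}$.
\item[\rm(iii)] $W<11$ on $\{x_1\ge-1,\,x_2=0\}$ for $\tau_2\le t\le\tau_3$, and $W>19$ on
$\{x_1\le0,\,|x_2|\le d_0\}$ for $\tau_{20}\le t\le\tau_{80}$. For $x_1\ge0$ we always have
$\pa_1W\le-1$.
\item[\rm(iv)] Let $D>0$, $69\le W(x,t)\le71$ and $(x,t)\notin\cC_1\cup\cC_2$. Then $(x,t)$
descends within $\{W>68\}$ to a point of $\cC_2$ or to a point with $|x_2|>D$.
\end{itemize}
\end{lem}

\pf We take $A$ large first, so that $\tau_{80}$ is small, and then $\beta$ large. With
$\hat g_\sigma(x_2)=g_\sigma(x_2-1)+g_\sigma(x_2+1)$ and $\sigma=t-(z+100)/\beta$,
\[
w=A\int_{\sigma>0}f(z)\,g_\sigma(x_1-z)\,\hat g_\sigma(x_2)\,dz .
\]
As $\beta\to\infty$ this tends to $AF_t(x_1)\hat g_t(x_2)$, where $F_t=g_t*f$. The convergence
holds uniformly with the $x$-gradient on the axis, and on every set where $t$ is bounded away
from $0$.

{\em Step 1: critical points.} Clearly $\pa_1W\le-1$ for $x_1\ge z(t)$. For $x_2>0$, the
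derivative $\hat g_\sigma'(x_2)$ has the sign of $\tanh(x_2/2\sigma)-x_2$. Thus for $t>0$ we have
$x_2\pa_2W<0$ where $|x_2|\ge1$, and for $0<t\le\tau_{80}$ we have $x_2\pa_2W>0$ where
$0<|x_2|\le1-t^2$. For such $t$, the sources and all critical points off the axis therefore lie in
\[
\mathcal R_t=\{x_1\le z(t),\ 1-t^2\le|x_2|\le1\}.
\]
We claim that $W>75$ there. We may assume $x_1\ge-76$. Put $\sigma_0=t-(x_1+100)/\beta\ge0$ and
$r=\max\{\sqrt{\sigma_0},1/\beta\}\le1$. Then $t\le101r$, so $t^2\le r$. For
$x_1-r\le z\le x_1-r/2$ we have $r^2/2\le\sigma\le2r^2$, and the squared distance from $x$ to the
nearer of the points $(z,\pm1)$ is at most $2r^2$. Hence $W\ge w\ge A/(16\pi er)>75$.

For $\tau_{80}\le t\le4000$, all critical points lie in the half-strip
$\{x_1\le0,\,|x_2|\le1\}$, and again $W>75$ there. To see this, let $x_1\in[-76,0]$ and
$|x_2|\le1$. For $t$ below a small absolute constant we have $F_t(x_1)\ge0.99$ and
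$A\hat g_t(x_2)\ge H(t)\ge80$. For the remaining $t$, the product $F_t\hat g_t$ is bounded below
by a positive constant and $A$ is large.

For $t\ge4000$ we have $\pa_1W<0$ on $\{W\le75\}$. Indeed, if $x_1\le0$ and $W\le75$, then
$x_1\ge-75$, $w\le75$ and $|\pa_1w|\le\frac{100}{2(t-1)}w<1$.

{\em Step 2: the axis.} For $0<t\le\tau_{80}$, the function $U=W(\cdot,0,t)$ is as close as we
wish in $C^1$ to $-x_1+H(t)F_t(x_1)$. Here $F_t\le3$, $F_t\ge0.99$ on $[-76,0]$,
$|F_t'|\le\frac1{200}$ on $[-76,-3]$, and $F_t'(-1)\ge0.99$. Together with Step 1 this gives
(i)--(iii) for small $d_0$. It also shows that for $t\le\tau_{20}$ we have $U'<0$ on $[-76,-3]$
and $U<64$ on $[-3,\infty)$. So for $t\le\tau_{20}$ each value in $[68,72]$ is taken exactly once
on the axis, at a point where $U'<0$.

{\em Step 3: proof of} (iv). By Steps 1 and 2, a critical point with $68\le W\le72$ lies on the
axis, with $-72\le x_1<0$ and $\tau_{20}<t<\tau_{80}$. It thus belongs to $\cC_2$, and so $x$ is
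not critical. By Sard's theorem we can descend slightly to a regular level $\ell\in(68,72)$. Let
$\Gamma$ be the component of $\{W(\cdot,t)=\ell\}$ which we reach. If $\Gamma$ is unbounded, it
contains points with $|x_2|>D$, because $w\to0$ at infinity, and we follow it.

Suppose that $\Gamma$ is closed. Then $\pa_1W$ vanishes somewhere on it, so $0<t<4000$. It
encloses a source or a critical point. It cannot enclose a point of any of the half-strips in
Step 1, since these are unbounded and lie in $\{W>75\}$. So $t<\tau_{80}$, and $\Gamma$ encloses
a point of the axis with $x_1<0$. It crosses the axis on both sides of this point, whence
$t>\tau_{20}$. The left crossing lies in $\cC_2$, and we follow $\Gamma$ to it.\qed

\noindent{\bf Proof of Proposition \ref{trap}}~~We repeat the local model around a large circle,
so that a young basin is available at every time.

{\em Step 1: a periodic signal.} Fix $D>102$ such that $w+|\nabla w|\le\frac14$ whenever
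$|x|\ge D-1$ or $t\ge D$. Let $N$ be a large integer and $\mathsf R$ the rotation by $2\pi/N$.
For $k\in\mathbb Z$, the $k$th {\em event} has local coordinates $(x,t)$ given by
\[
y=\mathsf R^k(N^2e_1+x),\qquad s=k\theta+t .
\]
Let $w_k(y,s)=w(x,t)$, and let $w_k^0$ be the heat potential obtained by moving the two sources
of $w_k$ to $y=0$. The series in
\[
V=-N^2\log\frac{|y|}{N^2}+\sum_k(w_k-w_k^0)-c_N
\]
converges by \eqref{G}, and $V(\mathsf Ry,s+\theta)=V(y,s)$. We have
$\nabla V=\int_0^\infty\nabla G(\cdot,\sigma)*\varrho_{s-\sigma}\,d\sigma$. Here $\varrho_s$ is a
nonnegative measure of mass $2\pi N^2$, carried by the origin and by the two sources of the
current event, if there is one.

Consider the {\em band} $\big||y|-N^2\big|\le D$. By symmetry it suffices to study its part with
$|\arg y|\le\pi/N$, for $|s|\le N\theta/2$. Let $Z=\sum_k(w_k-w_k^0)-w_0$. The other events at the
same site have ages at least $cN,2cN,\dots$. The events at the $l$th site on either side are at
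distance at least $clN$, and their ages are spaced by $N\theta$. The origin is at distance about
$N^2$. So \eqref{G} gives
\[
|\nabla Z|\le CN^{-\frac32}+C\sum_{l=1}^N\frac1{lN^2}+CN^{-2}\le CN^{-\frac32},
\qquad|Z_s|\le CN^{-2}.
\]
The region has diameter $O(N)$ in space and in time. For a suitable constant $c_N$ we therefore
have, uniformly as $N\to\infty$,
\begin{equation}\label{VW}
V=N^2-|y|+w+o(1),\qquad\nabla V=-y/|y|+\nabla w+o(1).
\end{equation}
Here and below, each point of the band is described in the coordinates of an event at the
nearest site with $|t|\le N\theta/2$. In particular, $V-W$ and $\nabla(V-W)$ tend to zero
uniformly for bounded $x$. Also $V>100$ on the inner circle of the band and $V<0$ on the outer
one.

Let $\cO\subset\R^2\times\R$ be the union of the inner disc $\{|y|<N^2-D\}$, the part of the band
where $V>70$, and the channels of all events. This set is open, since $V$ is lower
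semicontinuous. Let $\cO^*$ be the open set of all $(y,s)\in\cO$ such that $y$ can be joined to
$0$ within the time slice of $\cO$. It contains the channels. Put
\[
\cG_\kappa=\{(y,s):B_\kappa(y)\times(s,s+\kappa)\subset\cO^*\}.
\]
This set is compact modulo the period. Let $\Sigma$ be the closed set whose time slice consists
of the origin and, for $0\le t\le100/\beta$, of the two polygons from the origin through
$x=(-100,\pm1)$ to $x=(z(t),\pm1)$. By Lemma \ref{model}(i), $V>74$ on the part of $\Sigma$ in the
band. Hence $\Sigma\subset\cO^*$, and all the descending polygons below avoid $\Sigma$.

{\em Step 2: exit points descend back into $\cO^*$.} A {\em cross-cut} is a segment in the band
joining its two boundary circles. We first show:
\begin{itemize}
\item[$(*)$] If $\ell\in(12,72)$ is a regular value of $V(\cdot,s)$, and $y$ is the only point of
some cross-cut with $V=\ell$, then $(y,s)$ descends into a channel.
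\end{itemize}
In the band, $\{V(\cdot,s)=\ell\}$ is a finite union of disjoint Jordan curves which separates the
two boundary circles. So one of these curves, $\Gamma$, separates them. It meets every cross-cut,
hence $y\in\Gamma$. By the choice of $\theta$, some event has local time in $(\tau_2,\tau_3)$.
The curve $\Gamma$ meets the axis of this event. By Lemma \ref{model}(iii) and $W\ge-x_1$, it does
so in $\cC_1$. Following $\Gamma$ proves $(*)$.

Call a point of the band {\em free} if $|x_2|\ge D$ or $t\notin[0,D]$. By \eqref{VW}, $V$ has
radial derivative at most $-\frac12$ on the radial cross-cut through a free point. By $(*)$ and
Sard's theorem, every free point with $13\le V\le71$ descends into a channel.

A continuous trajectory can leave $\cO$ only at a point of the band with $V\le70$. By Lemma
\ref{model}(i), such a point belongs to one of the following sets, each compact modulo the
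period.

(a) The points with $V=70$ outside all channels. Those which are not free lie in the set
\[
\{69\le W\le71,\ |x_2|\le D,\ 0\le t\le D\}\setminus(\cC_1\cup\cC_2),
\]
which is compact and independent of $N$. By Lemma \ref{model}(iv), small translates of finitely
many polygons lead from all its points to $\cC_2$ or to points with $|x_2|>D$ and $W>67$. For
large $N$ these polygons descend for $V$ as well. So every point in (a) descends into a channel.

(b) The points with $V\le70$ on the face $x_1=0$ of a channel $\cC_2$. On the cross-cut
$x_2={\rm const}$ through such a point, $V>18$ for $x_1\le0$ and $\pa_1V<0$ for $x_1\ge0$, by
Lemma \ref{model}(iii). We descend along it to a regular value in $(12,18)$ and use $(*)$.

(c) The points with $V\le70$ on the faces $|x_2|=d_0$ of a channel, or on the face $x_1=-1$ of a
channel $\cC_1$, taken separately for each kind of channel. By Lemma \ref{model}(ii), a short
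segment descends into the open cross-section of that channel. The local time is less than
$\tau_{80}$ and not less than the initial time of the channel.

In each case the end point lies in $\cG_{2\kappa}$ for some $\kappa>0$, and translates of the same
polygon serve all nearby points of the same set. By compactness, one $\kappa$ and finitely many
polygons, up to small translations and the period, serve all exit points.

{\em Step 3: a single source.} Divide the period $N\theta$ into $n$ equal intervals. In each
interval contained in the running time of an event, let $\gamma$ make two fast round trips from
the origin along $\Sigma$. It waits near each of the two sources for a time proportional to the
strength of that source, and otherwise rests at the origin. In the other intervals let $\gamma=0$.
We can do this smoothly, in such a way that as $n\to\infty$ the graph of $\gamma$ lies in any
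given neighbourhood of $\Sigma$ and
$\delta_{\gamma(s)}ds\rightharpoonup(2\pi N^2)^{-1}\varrho_s\,ds$. By \eqref{G},
$E_\gamma\to(2\pi N^2)^{-1}\nabla V$ uniformly on compact sets disjoint from $\Sigma$. Fix $n$ so
large that the graph of $\gamma$ lies in $\cO^*$, stays away from the polygons, and $E_\gamma$ has
negative component along all of them. Rescale parabolically so that the period is $1$.

For each of the finitely many edges, let $\xi_i$ be its unit direction times a periodic cut-off
function. After decreasing $\kappa$ and choosing $R_0$ large, we have \eqref{down} and the
following. The closed $\kappa$-neighbourhood of the graph of $\gamma$ lies in
$\cG_\kappa\cap\cO^*$. From each exit point $(y,s)$ a polygon of length at most $R_0$ leads to a
point $y'$ with $(y',s)\in\cG_{2\kappa}$. On the $2\kappa$-neighbourhood in space-time of each of
its edges, some $\xi_i$ equals the direction of the edge. These neighbourhoods and $\cO$ lie in
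$B_{R_0}\times\R$.

{\em Step 4: the controls.} We stop when $Y$ comes within distance $\eta$ of $\tilde\gamma$, so we
may assume $|\bb|\le C_0$. A {\em cycle} starts at a point $(y,s)\in\cG_\kappa$. The controls
vanish until $(Y,s)$ leaves $\cO$. Then we run through the edges of the polygon, taking the
appropriate $\alpha_i$ equal to $K$ for a time equal to the length of the edge divided by $K$.
This takes time at most $R_0/K$. With probability tending uniformly to $1$ as $K\to\infty$, the
process stays within distance $\kappa$ of the polygon and ends in $\cG_\kappa$. A new cycle then
starts.

From $(y,s)\in\cG_\kappa$ there is a Lipschitz path in $\cO$ to any point $(y',s+\kappa)$ with
$|y'-\gamma(s+\kappa)|\le\kappa/2$. It rests until $s+\kappa/2$, runs quickly to the origin, waits
there, and finally runs quickly to $y'$. By compactness, the Lipschitz constant and the width of
a tube around the path which lies in $\cO$ after time $s$ can be taken uniform. By Lemma
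\ref{tube}, the target is therefore reached in the uncontrolled part of each cycle with
conditional probability at least some $p>0$ independent of $K$. Since $\cO$ is bounded in space,
the same lemma shows that the duration of this part has a uniform exponential tail. Choose $n_0$
with $(1-p)^{n_0}\le\epsilon/3$. Choose $M$ so that $n_0$ cycles last longer than $M$ with
probability at most $\epsilon/3$. Finally choose $K\ge R_0$ so large that one of the first $n_0$
runs fails with probability at most $\epsilon/3$.\qed

\section{An auxiliary system}\label{aux}

Let $\Lambda$ be a large integer, $R\ge8$ and $0<T<1$. Put
\[
L_j=\sqrt T\Lambda^{-j},\quad t_j=T(1-\Lambda^{-j}),\quad
\rho(t)=\frac{T-t}{\Lambda^2\sqrt T},\quad\lambda(t)=\frac{\rho(t)}R .
\]
For $t_n\le t\le t_{n+1}$ we have $L_{n+3}\le\rho(t)\le L_{n+2}$. The core will have size $\lambda$
and will follow the path $X=\lim_{j\to\infty}X_j$, where
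\[
X_j(t)=x_*+\sum_{i=1}^j\mathbf 1_{\{t\ge t_{i-1}\}}L_i\,\gamma(t/L_i^2).
\]
Since $t_{i-1}/L_i^2$ and $T/L_i^2$ are integers, $X$ is smooth on $[0,T)$ and $X(T)=x_*$. Summing
geometric series, we obtain, with $C$ independent of $\Lambda$, $R$ and $T$,
\begin{equation}\label{X}
\begin{gathered}
|X-X_j|\le\frac{CL_j}\Lambda,\qquad|\dot X_{j-1}|\le\frac C{\Lambda L_j},\qquad
|\dot X|\le\frac C{\Lambda\rho},\\
|X(t)-X(t')|\le C\sqrt{|t-t'|}.
\end{gathered}
\end{equation}
Write $r=|x-X(t)|$, $e_r=(x-X(t))/r$ and $d=r+\lambda$. As $|\dot\lambda|\le1/(R\sqrt T)$, the
function $d$ is comparable to $d(x,t)$ in a parabolic cylinder of size $c\,d(x,t)$ around $(x,t)$.

Choose smooth $\chi_j$ with $0\le\chi_j\le1$, supported in $[t_j,T-L_j^2/2]$ and equal to $1$ on
$[t_{j+1},T-L_j^2]$. For $j\ge1$ define
\[
y_j=\frac{x-X_{j-1}(t)}{L_j},\qquad s_j=\frac t{L_j^2},\qquad
\xi_{ij}(x,t)=\frac{\chi_j(t)}{L_j}\,\xi_i(y_j,s_j).
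\]
The signal gradient of a unit source at $X$ is
$E(x,t)=\int_0^t\nabla G(x-X(t-\sigma),\sigma)\,d\sigma$.

\begin{lem}\label{ideal}
For large $\Lambda$, independent of $R$ and $T$, the following hold. The supports of $\xi_{ij}$ and
$\xi_{i'j'}$ are disjoint if $j\ne j'$. On ${\rm supp}\,\xi_{ij}$,
\[
\max\{5\rho,\kappa L_j/2\}\le r\le CL_j,\qquad
\xi_{ij}\cdot E\le-\frac\kappa{2L_j}|\xi_{ij}| .
\]
For $t\ge t_1$ and $0<r\le3\rho$ we have $e_r\cdot E\le-1/(4\pi r)$.
\end{lem}

\pf The bounds on $r$, and hence the disjointness, follow from \eqref{down}, \eqref{X} and
$\rho\le L_{j+2}$ for $t\ge t_j$. Since $t_j-t_{j-1}\ge\Lambda^2L_j^2/2$, on the support we have
\[
\frac{x-X(t-L_j^2\sigma)}{L_j}=y_j-\gamma(s_j-\sigma)+O\Big(\frac{1+\sigma}\Lambda\Big)
\quad\text{for }\sigma\le\frac{\Lambda^2}2 .
\]
For small $\sigma$ this vector stays away from $0$, and for large $\sigma$ we use
$|\nabla G|\le C\sigma^{-3/2}$. Hence $L_jE-E_\gamma(y_j,s_j)\to0$ uniformly as $\Lambda\to\infty$.
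Similarly, for $r\le3\rho$ we have $(x-X(t-r^2\sigma))/r=e_r+O(\sigma/\Lambda)$, and
$t/r^2\ge c\Lambda^4$ if $t\ge t_1$. So $rE+e_r/2\pi\to0$ uniformly, because
$\int_0^\infty\nabla G(e_r,\sigma)d\sigma=-e_r/2\pi$.\qed

We fix such a $\Lambda$, so large that also $|X-X_j|\le\kappa L_j/2$, $|\dot X_{j-1}|\le1/L_j$ and
$|\dot X|\le1/\rho$. In the rest of this section, constants are independent of $R$, $T$ and the
parameter $\delta$ introduced below, unless stated otherwise.

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on
$[1,\infty)$. For $\mu>2$ define the attractive drift
\[
\bb_0=-\frac\mu r\,\zeta\Big(\frac r\lambda-2\Big)\zeta\Big(2-\frac r\rho\Big)e_r .
\]
It is supported in $\{2\lambda\le r\le2\rho\}$ and equals $-\mu e_r/r$ for $3\lambda\le r\le\rho$.

\begin{lem}\label{lyap}
There are $\mu>2$ and $K\ge1$ such that for all $R$ and $T$ one can find smooth functions
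$\alpha_{ij}(x,t)\in[0,K]$ and $\Phi\in C^{2,1}(\R^2\times[0,T))$ with the following property. The
drift $\bb=\bb_0+\sum\alpha_{ij}\xi_{ij}$ satisfies $|\bb|\le C/d$, and
\begin{equation}\label{Phi}
cd^4\le\Phi\le Cd^4,\quad|\nabla\Phi|\le Cd^3,\quad
\Phi_t+\Delta\Phi+\bb\cdot\nabla\Phi\le-cd^2+C\lambda^2 .
\end{equation}
\end{lem}

\pf {\em Step 1: a control problem.} Consider
$dY=(\bb_0+\sum\alpha_{ij}\xi_{ij})ds+\sqrt2\,d\mathbf W$ with adapted controls in $[0,K]$, starting
from $(x,t)$ with $r>4\lambda$. Let $r_s=|Y_s-X(s)|$, and let $\Theta$ be the first time at which
$r_s\le4\lambda(s)$ or $s=T$. We claim that the controls can be chosen so that
\begin{equation}\label{cost}
\mathbb E\Big[\sup_{t\le s\le\Theta}r_s^4+\int_t^\Theta r_s^2\,ds\Big]\le Cr^4 .
\end{equation}
We proceed in rounds, all stopped at $\Theta$. A round starting at distance $r$ is {\em successful}
if it ends at $\Theta$ or with $r_s\le r/2$. Let $\epsilon>0$ be small.

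If $r\le\rho(t)/4$, use no control, and end the round when $r_s$ leaves $(r/2,2r)$ or after time
$r^2$. During this round $r_s\le\rho(s)$, so the drift of $r_s$ is at most $(2-\mu)/r_s$. For
$\mu=\mu(\epsilon)$ large, the round is successful with probability at least $1-\epsilon$.

If $r>\rho(t)/4$ and $t_n\le t<t_{n+1}$, let $j$ be the largest index with $1\le j\le n-1$ and
$r\le\kappa L_j/2$. If there is none, then $T\le C_1r^2$. If there is one, then $L_j\le C_1r$. Here
$C_1$ depends only on $\Lambda$ and $\kappa$. In the variables $(y_j,s_j)$ we are in the situation
of Proposition \ref{trap}, with $\tilde\gamma=(X-X_{j-1})/L_j$, $\eta=1/(2C_1)$ and $C_0=2\mu C_1+1$.
This determines $M$ and $K$. If $T-t>(M+1)L_j^2$, then $\chi_j=1$ during the time needed, and we use
the controls of that proposition on level $j$ only. The round ends when the target is reached, when
$|y_j|=R_0$, or after time $ML_j^2$. It is successful with probability at least $1-\epsilon$.

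In the remaining cases $T-t\le Cr^2$, and we use no control until $\Theta$. As $|\bb_0|\le\mu/r$
while $r_s\ge r$, we get from \eqref{X} that $r_s\le Cr+C\sup|\mathbf W_{s'}-\mathbf W_t|$, the
supremum being over $t\le s'\le T$. So this final round satisfies \eqref{cost}.

A round of the first two kinds lasts at most $Cr^2$, and $r_s\le C_2r$ throughout, where $C_2$ is
independent of $\epsilon$. Fix $\epsilon$ with $\frac1{16}+\epsilon C_2^4\le\frac12$. Let $r^{(k)}$
be the initial distance of the $k$th round, or $0$ if there is no such round. Then
$\mathbb E[(r^{(k+1)})^4]\le\frac12\mathbb E[(r^{(k)})^4]$. Thus $r^{(k)}\to0$ almost surely, so the
rounds do not accumulate before $\Theta$. Summing over $k$ gives \eqref{cost}.

{\em Step 2: the Bellman equation.} For large $n$, solve backwards in time
\[
\pa_t\Phi_n+\Delta\Phi_n+\bb_0\cdot\nabla\Phi_n
+K\sum_{i,j}\min\{0,\xi_{ij}\cdot\nabla\Phi_n\}+r^2=0
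\]
in $\{4\lambda<r<n,\ 0\le t<T-\frac1n\}$, with lateral and terminal values $r^4$. The domain can be
straightened smoothly and the nonlinearity is globally Lipschitz in the gradient. So there is a
continuous solution which is $C^{2,1}$ inside \cite{LSU,Lie}, and it is nonnegative by the maximum
principle. For every control, It\^o's formula shows that $\Phi_n(Y_s,s)+\int_t^sr_{s'}^2ds'$ is a
submartingale up to the exit from the domain. Hence $\Phi_n\le Cr^4$ by \eqref{cost}.

Let $r_0=r(x_0,t_0)\ge5\lambda(t_0)$ and $n\ge2r_0$. In the forward parabolic cylinder of size $cr_0$
at $(x_0,t_0)$, we have $r>4\lambda$, $r$ is comparable to $r_0$, and all drifts are bounded by
$C/r_0$. Local estimates, taken up to the terminal time if necessary, give
$|\nabla\Phi_n(x_0,t_0)|\le Cr_0^3$. Take a cut-off function adapted to this cylinder and equal to $1$
at $(x_0,t_0)$. A small multiple of $r_0^4$ times this function is a subsolution which lies below the
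terminal values. So $\Phi_n(x_0,t_0)\ge cr_0^4$. By interior estimates, a subsequence converges to a
$C^{2,1}$ solution $\Phi_\infty$ in $\{r>4\lambda\}$ with the same bounds.

Since $\nabla\Phi_\infty$ is continuous and each $\xi_{ij}$ has compact support, there are smooth
$\alpha_{ij}\in[0,K]$ with
\[
\alpha_{ij}\xi_{ij}\cdot\nabla\Phi_\infty\le K\min\{0,\xi_{ij}\cdot\nabla\Phi_\infty\}+\frac{r^2}{2q}.
\]
At most $q$ of the fields are nonzero at any point. Therefore
$(\pa_t+\Delta+\bb\cdot\nabla)\Phi_\infty\le-r^2/2$. With $\tilde\zeta=\zeta(r/\lambda-5)$, the function
$\Phi=\tilde\zeta\Phi_\infty+(1-\tilde\zeta)\lambda^4$ satisfies \eqref{Phi}.\qed

For small $T$ the drift $\bb$ is supported in $B_{C\sqrt T}(x_*)\Subset\Om$. Fix a nonnegative
$U_0\in C_0^\infty(B_1)$ of mass $1$. For $\delta>0$ we consider
\begin{equation}\label{bar}
\left\{
\begin{array}{l}
\bar u_t=\Delta\bar u-\nabla\cdot\big(\bar u(\bb-\delta\nabla\bar v)\big),\qquad
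\bar v_t=\Delta\bar v-\bar v+\bar u,\\[3pt]
\nabla\bar u\cdot\nu=\nabla\bar v\cdot\nu=0\quad\text{on }\pa\Om,\\[3pt]
\bar u(x,0)=\lambda(0)^{-2}U_0\big((x-x_*)/\lambda(0)\big),\qquad\bar v(x,0)=0 .
\end{array}\right.
\end{equation}

\begin{lem}\label{conc}
For all sufficiently small $\delta$ and $T$, and all $R\ge8$, the solution of \eqref{bar} is smooth on
$[0,T)$ and satisfies
\begin{equation}\label{tail}
\bar u\le\frac C{d^2},\qquad|\nabla\bar v|\le\frac Cd,\qquad
\int_{\{r\ge A\lambda\}}\bar u(\cdot,t)\le\frac C{A^2}\quad\text{for }1\le A\le R .
\end{equation}
\end{lem}

\pf As long as $\delta|\nabla\bar v|\le1/d$, the drift is bounded by $C/d$, and Lemma \ref{sup} gives
$\bar u\le Cd^{-2}$. In Duhamel's formula for $\nabla\bar v(x,t)$, use this bound in the backward
cylinder of size $cd$ at $(x,t)$, and the mass outside it. By Lemma \ref{heat}(i),
\[
|\nabla\bar v|\le Cd^{-2}\cdot d+C\int_0^\infty(d^2+\sigma)^{-3/2}d\sigma\le C_1/d .
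\]
If $\delta C_1\le\frac12$, a continuity argument gives existence on $[0,T)$ and the first two bounds.

Let $\mathcal L=\pa_t+\Delta+(\bb-\delta\nabla\bar v)\cdot\nabla$. For small $\delta$, \eqref{Phi}
yields $\mathcal L\Phi\le-cd^2+C\lambda^2$. Fix $t'<T$, and put $\lambda'=\lambda(t')$ and
$\tau(t)=t'-t+A^2\lambda'^2\le2T$. Let $\varphi$ be smooth, concave and nondecreasing, with
$\varphi(z)=z$ near $0$ and $\varphi$ constant for $z\ge z_0$. Put $\Psi=\varphi(\Phi/\tau^2)$. Where
$\varphi'\ne0$ we have $\Phi/\tau\le\sqrt{z_0\Phi}\le C\sqrt{z_0}\,d^2$. Hence, for $z_0$ small,
\[
\mathcal L\Psi\le\frac{\varphi'}{\tau^2}\Big(\mathcal L\Phi+\frac{2\Phi}\tau\Big)
\le\frac{C\lambda^2}{\tau^2}.
\]
For small $T$ the function $\Psi$ is constant near $\pa\Om$, so
\[
\intO\bar u\Psi(\cdot,t')\le\frac{C\lambda(0)^4}{\tau(0)^2}+C\int_0^{t'}\frac{\lambda^2}{\tau^2}dt .
\]
Since $\lambda^2\le2\lambda'^2+2(t'-t)^2/(R^2T)$, the right-hand side is at most
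$C(A^{-2}+R^{-2})$. Finally, $\Psi(\cdot,t')\ge c$ where $r\ge A\lambda'$.\qed

Next we show that the actual signal has the direction predicted by Lemma \ref{ideal}. Put
\[
\cA=\{(x,t):\lambda\le r\le3\rho,\ t_1\le t<T\}.
\]

\begin{lem}\label{field}
If $R$ is large and $\delta,T$ are small, then
$\xi_{ij}\cdot\nabla\bar v\le-\frac\kappa{4L_j}|\xi_{ij}|$ for all $i,j$, and
$e_r\cdot\nabla\bar v\le-c/r$ in $\cA$.
\end{lem}

\pf By Lemma \ref{heat}(i), \eqref{G} and $1-e^{-\sigma}\le\sigma$, near $x_*$ we have
\begin{equation}\label{duh}
\nabla\bar v(x,t)=\int_0^t\intO\nabla G(x-y,\sigma)\bar u(y,t-\sigma)\,dy\,d\sigma+O(1).
\end{equation}
Let $\lambda\le r\le C\sqrt T$ and let $\epsilon$ be small. By \eqref{tail} and \eqref{X}, the range
$\sigma\le\epsilon^2r^2$ contributes at most $C\epsilon/r$ to this integral and to $E$. For larger
$\sigma$, the inner integral differs from $\nabla G(x-X(t-\sigma),\sigma)$ by at most
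\[
C\sigma^{-\frac32}A^{-2}+C\sigma^{-2}A\lambda(t-\sigma),
\]
and $\lambda(t-\sigma)\le\lambda(t)+\sqrt\sigma/R$. Therefore
\[
r|\nabla\bar v-E|\le C\Big(\epsilon+\frac1{\epsilon A^2}+\frac{A\lambda}{\epsilon^2r}
+\frac A{\epsilon R}+\sqrt T\Big).
\]
Choose $\epsilon$, then $A$, and then $A_0\ge A$, so that for $r\ge A_0\lambda$, $R\ge A_0$ and small
$T$ this is at most $\min\{\kappa^2/8,1/(8\pi)\}$. By Lemma \ref{ideal}, the assertions follow except
in the region $\lambda\le r\le A_0\lambda$.

There we argue by compactness. Let $R\to\infty$, $\delta\to0$ and $T\to0$ along a sequence, and take
any times $t'\in[t_1,T)$ along it. With $\lambda'=\lambda(t')$ consider
$\lambda'^2\bar u(X(t')+\lambda'y,t'+\lambda'^2s)$ for $s\le0$. These functions are defined on sets
exhausting $\R^2\times(-\infty,0]$. They are uniformly bounded and locally equicontinuous. On bounded
$s$-intervals, the rescaled path tends to $0$ and $\lambda/\lambda'\to1$. The rescaled drift tends
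locally uniformly to $-\mu\zeta(|y|-2)y/|y|^2=\nabla\log U_*$, where $U_*$ is a positive radial
probability density; here we use $\mu>2$. By \eqref{tail}, a subsequence converges, locally uniformly
and in $L^1$ for each $s$, to a bounded solution of
\[
U_s=\Delta U-\nabla\cdot(U\nabla\log U_*),\qquad s\le0 .
\]
Its time slices form a relatively compact set of probability densities in $L^1(\R^2)$.

The semigroup of this equation is self-adjoint in $L^2(U_*^{-1}dy)$, and the kernel of its generator
is spanned by $U_*$. By the spectral theorem and $L^1$-contractivity, it drives every probability
density to $U_*$ in $L^1$, uniformly on compact sets of densities. Starting from $s\to-\infty$, we
conclude that $U\equiv U_*$. Now \eqref{duh} and \eqref{G} show that
\[
\lambda'\nabla\bar v(X(t')+\lambda'y,t')\to-\frac y{2\pi|y|^2}\int_{B_{|y|}}U_*
\]
uniformly for $1\le|y|\le A_0$. The radial component of the limit is bounded above by a negative
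constant. This proves the lemma.\qed

\section{Removing the attraction}\label{osc}

We now fix $R$, $\delta$ and $T$ as in Lemmas \ref{conc} and \ref{field}. We require also that
$\int_{\{r\le\rho\}}\bar u\ge\max\{\frac12,1-\eps\}$, and that $T$ is small in terms of $\eps$. From
here on constants may depend on these choices. Outside $\cA$, the flux
$\bar F=\bar u(\bb-\delta\nabla\bar v)$ is already repulsive for $t\ge t_1$. It remains to correct it
inside $\cA$.

\begin{lem}\label{wave}
There are smooth $u,v,F$ on $\bar\Om\times[t_1,T)$ which coincide with $\bar u,\bar v,\bar F$ outside
$\cA$ and satisfy
\[
u_t=\Delta u-\nabla\cdot F,\qquad v_t=\Delta v-v+u,\qquad u,v>0 .
\]
Moreover $\int_{\{r\le3\rho\}}(u-\bar u)=0$ and $|v-\bar v|\le C$, and in $\cA$
\[
c\le\lambda^2u\le C,\quad c\le\lambda|\nabla v|\le C,\quad|F|\le C\lambda^{-3},\quad
F\cdot\nabla v\le-c\lambda^{-4}.
\]
\end{lem}

\pf A smooth function $f(x,t,\vartheta)$ on $\cA\times\R$, $2\pi$-periodic in $\vartheta$, is said to
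have {\em order} $\nu$ if
\[
|\pa_x^\alpha\pa_t^l\pa_\vartheta^nf|\le C_{\alpha ln}\lambda^{-\nu-|\alpha|-2l}
\quad\text{for all }\alpha,l,n .
\]
Its mean in $\vartheta$ is denoted by $\langle f\rangle$. We have $|X^{(l)}|\le C_l\lambda^{1-2l}$ for
$l\ge1$, and $\bb=\bb_0$ for $r<5\rho$. So \eqref{tail} and interior regularity, applied alternately to
$\bar u$ and $\nabla\bar v$, show that $\bar u$ has order $2$ and $\nabla\bar v$ has order $1$. Harnack's
inequality and the lower bound for the mass in $\{r\le\rho\}$ give $\bar u\ge c_0\lambda^{-2}$ in $\cA$.
Choose $C_1$ with $\bar u\,\bb_0\cdot\nabla\bar v\le C_1\lambda^{-4}$.

Let $\phi$ be the polar angle around $X(t)$, and put $g=\lambda^2|\nabla\phi|^2=\lambda^2/r^2\le1$. By
Lemma \ref{field},
\[
\Upsilon:=J\nabla\bar v\cdot\nabla\phi=\frac{e_r\cdot\nabla\bar v}r\le-c\lambda^{-2}.
\]
Thus $\mathbf t=J\nabla\bar v/\Upsilon$ has order $-1$, and satisfies $\mathbf t\cdot\nabla\phi=1$ and
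$\mathbf t\cdot\nabla\bar v=0$. Let $\eta=\eta(r/\lambda)\in[0,1]$ be smooth, equal to $1$ for
$2\lambda\le r\le2\rho$, and supported in $\lambda<r<3\rho$.

Choose a smooth $2\pi$-periodic function $p$ with
\[
\langle p\rangle=0,\qquad p\ge-c_0/4,\qquad\langle p^2\rangle\ge C_1+1 .
\]
A high narrow bump minus its mean has these properties. Let $P''=p$ with $P$ periodic and
$\langle P\rangle=0$. Take $\omega\ge1$ so large that $|p'|\le\omega\min\{1,c_0/4\}$. For a large integer
$k$, all functions of $\vartheta$ will be evaluated at
\[
\vartheta=k\phi-\omega k^2\int_0^t\lambda^{-2}.
\]
Define
\begin{gather*}
Z=-\frac{\eta}{\omega k^3}P(\vartheta)\,\mathbf t,\qquad v'=\nabla\cdot Z,\qquad
u'=(\pa_t-\Delta+1)v',\\
F'=(\Delta-\pa_t)(\pa_t-\Delta+1)Z .
\end{gather*}
These functions are supported in $\cA$, and $u'_t=\Delta u'-\nabla\cdot F'$ holds exactly. Also $u'$ is
a divergence, so it has zero integral.

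After the substitution, $\nabla$ acts as $k\nabla\phi\,\pa_\vartheta+\nabla$. The operator
$\Delta-\pa_t$ acts as $k^2\lambda^{-2}(g\pa_\vartheta^2+\omega\pa_\vartheta)$ plus terms of degree at
most one in $k$, each of which raises the order by $2$. Hence $v'=O(k^{-2})$ and, uniformly in $\cA$,
\begin{align*}
\nabla v'&=-\frac\eta{\omega k}\,p\,\nabla\phi+O(k^{-2}\lambda^{-1}),\\
u'&=\frac\eta{\lambda^2}\Big(p+\frac g\omega p'\Big)+O(k^{-1}\lambda^{-2}),\\
F'&=\frac{k\eta}{\omega\lambda^4}\big[(g\pa_\vartheta+\omega)^2p\big]\mathbf t+F_0+O(k^{-1}\lambda^{-3}).
\end{align*}
Here $F_0$ has order $3$ and is independent of $k$. It is a linear combination of $P$ and its
derivatives with coefficients independent of $\vartheta$, so $\langle F_0\rangle=0$.

Put $u=\bar u+u'$ and $v=\bar v+v'$. Since $\mathbf t\cdot\nabla\bar v=0$ and
$\mathbf t\cdot\nabla\phi=1$,
\[
(\bar F+F')\cdot\nabla v=\bar F\cdot\nabla\bar v+Q+O(k^{-1}\lambda^{-4}),
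\]
where
\[
Q=F_0\cdot\nabla\bar v-\frac{\eta^2}{\omega^2\lambda^4}\,p\,(g\pa_\vartheta+\omega)^2p .
\]
An integration by parts in $\vartheta$ gives
\[
\langle Q\rangle=-\frac{\eta^2}{\lambda^4}
\Big(\langle p^2\rangle-\frac{g^2}{\omega^2}\langle p'^2\rangle\Big)\le-\frac{C_1\eta^2}{\lambda^4}.
\]
We remove the oscillating part of $Q$ with a divergence-free field. Let $\psi$ be the function of order
$2$ with $\langle\psi\rangle=0$ and $\pa_\vartheta\psi=(Q-\langle Q\rangle)/\Upsilon$. It is supported in
${\rm supp}\,\eta$. After substituting for $\vartheta$, put $F=\bar F+F'+k^{-1}J\nabla\psi$. As
$J\nabla\phi\cdot\nabla\bar v=-\Upsilon$, we obtain
\begin{align*}
F\cdot\nabla v&=\bar u\,\bb_0\cdot\nabla\bar v-\delta\bar u|\nabla\bar v|^2+\langle Q\rangle
+O(k^{-1}\lambda^{-4})\\
&\le-\delta\bar u|\nabla\bar v|^2+O(k^{-1}\lambda^{-4}),
\end{align*}
because $\eta=1$ on ${\rm supp}\,\bb_0$. Now fix $k$ large. Then $u\ge c_0\lambda^{-2}/4$ in $\cA$, and
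all the stated bounds hold. Since $\bar v(\cdot,t_1)>0$ in $\bar\Om$, we also have $v(\cdot,t_1)>0$ for
large $k$, and $v>0$ follows from the maximum principle.\qed

\noindent{\bf Proof of Theorem \ref{T2}}~~Let $u,v,F$ be as in Lemma \ref{wave}. The field
$\mathbf h=F/u+\delta\nabla v$ is smooth. It is supported in the union of $\cA$ and the sets
${\rm supp}\,\xi_{ij}$. There $|\mathbf h|\le C/d$ and $|\nabla v|\ge c/d$, by Lemmas \ref{field} and
\ref{wave}. Hence
\[
a_0=\delta-\frac{\mathbf h\cdot\nabla v}{|\nabla v|^2},\qquad
b_0=\frac{\mathbf h\cdot J\nabla v}{|\nabla v|^2},
\]
extended by $\delta$ and $0$ respectively, are smooth and bounded on $\bar\Om\times[t_1,T)$. They satisfy
\[
F=u(-a_0I+b_0J)\nabla v .
\]
Outside $\cA$ we have $\mathbf h=\sum\alpha_{ij}\xi_{ij}$, so $a_0\ge\delta$ by Lemma \ref{field}. In $\cA$
we have $a_0=-F\cdot\nabla v/(u|\nabla v|^2)\ge c$.

It remains to make the coefficients smooth across $t=T$. The field $\xi_{ij}$ vanishes unless
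$L_j^2\le2(T-t)$. So by \eqref{X}, $(a_0-\delta,b_0)$ is supported in
$\{|x-x_*|\le C\sqrt{T-t}\}$. At every time $t'$, at least half of the mass of $\bar u$ lies within distance
$C\sqrt{T-t'}$ of $x_*$. By Lemma \ref{heat}(i), on this support we therefore have
\[
v(x,t)\ge c\int_0^{(2t-T)_+}\frac{dt'}{T-t'}-C\ge c_1\log\frac1{T-t}-C_1=:\underline v(t).
\]
For $t<T$ and $z\ge0$ define
\[
(a,b)(x,t,z)=(\delta,0)+\zeta\big(z-\underline v(t)+1\big)\,(a_0-\delta,b_0)(x,t),
\]
and for $t\ge T$ let $(a,b)=(\delta,0)$. For bounded $z$ we have $(a,b)=(\delta,0)$ when $t$ is near $T$.
So $a$ and $b$ are smooth, they are bounded, and $\inf a>0$. At $z=v(x,t)$ they equal $a_0$ and $b_0$.
Outside $B_{C\sqrt T}(x_*)$ they equal $\delta$ and $0$.

Thus, after shifting $t_1$ to $0$, the pair $(u,v)$ is the solution of \eqref{ks} with $S=-aI+bJ$, with
smooth positive data of mass $1$. We have $u\le Cd^{-2}$ and $\int_{\{r\le3\rho\}}u\ge1-\eps$. Since
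$X(t)\to x_*$, and $\rho$ and $\lambda$ are constant multiples of $T-t$, the solution blows up at
$T_{\max}=T-t_1$ in the manner asserted.\qed

\end{document}
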